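\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\A}{\mathcal{A}}
\newcommand*{\rk}{\mathrm{rk}}
\newcommand*{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{An elementary proof of the characterization of\\ skew-partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Regts and Sevenster characterized the skew-partition functions of graphs in two ways: by a family of linear relations, and by the rank growth of edge-connection matrices. We give a short, self-contained proof of their theorem. It uses no invariant theory, no representation theory and no tensor categories. The rank condition is exploited through the Cauchy--Schwarz inequality, and the existence of a model is reduced to the positivity of a sum of squares.

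\noindent \textbf{M.S.C [2010]} Primary 05C45, 15A72; Secondary 05C31, 05C50
\end{abstract}

\section{Introduction}
The vertex models of statistical mechanics were turned into graph parameters by de la Harpe and Jones \cite{HJ}: one places a symmetric tensor at every vertex and contracts along the edges. The resulting parameters are now called partition functions of edge-coloring models. Following the work of Freedman, Lov\'asz and Schrijver \cite{FLS} on graph homomorphisms, they were characterized by reflection positivity in the real case \cite{Sz7}, and by linear relations \cite{DGLRS12} and by rank growth \cite{S15} in the complex case.

To describe the last of these results we fix some terminology. We write $\N=\{0,1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. Graphs are finite and are taken up to isomorphism. They may have loops, multiple edges and \emph{circles} $\bigcirc$, which are closed edges without vertices. The set of graphs is denoted by $\G$. For a finite set $A$, an \emph{$A$-fragment} is a graph in which $|A|$ vertices of degree one are labeled bijectively by $A$. We write $\F_A$ for the set of $A$-fragments and $\F_k$ for $\F_{[k]}$, so that $\F_0=\G$. To \emph{glue} two labels is to identify their vertices and suppress the resulting vertex of degree two. Gluing the two ends of a single edge produces a circle. For $F,F'\in\F_A$, the graph $F*F'$ arises by gluing each label of $F$ to the same label of $F'$. The \emph{connection matrices} of $f:\G\to\C$ are given by
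\[
M_{f,k}(F,F'):=f(F*F')\qquad (F,F'\in\F_k).
\]
Schrijver \cite{S15} showed that $f$ is the partition function of an edge-coloring model precisely when $f(\emptyset)=1$, $f(\bigcirc)$ is real and $\rk(M_{f,k})\le f(\bigcirc)^k$ for all $k$. Regts and Sevenster \cite{RS17} found the counterpart for negative $f(\bigcirc)$, in which skew-symmetric tensors replace symmetric ones; see also \cite{Sev}. Their result is Theorem \ref{thm:main} below.

The proof in \cite{RS17} relies on the first fundamental theorem for the symplectic group and on the Reynolds operator. It also uses a second fundamental theorem derived from the work of Hanlon and Wales \cite{HW89}, asymptotics of the hook-length formula, and Schrijver's results on semisimplicity and idempotents. Recently Whistler \cite{W26} proved the much more general conjecture from \cite{RS21} that exponentially bounded rank characterizes mixed partition functions. This gives a second route to the rank characterization. It passes through semisimplicity, representations of the symmetric group and Deligne's theorem on tensor categories \cite{D02}.

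The proof given here needs none of these results. Two short arguments take their place.
\begin{itemize}
\item Comparing the trace of a certain matrix with its Frobenius norm gives one inequality (Proposition \ref{prop:trace}). All the consequences of the rank bound that we need follow from it.
\item Fragments with tensors attached to their labels form a commutative algebra. A sum of squares shows that a specific element of this algebra is not nilpotent (Proposition \ref{prop:exist}). Any homomorphism to $\C$ that is nonzero on this element gives the model.
\end{itemize}
Beyond linear algebra and counting, we use only the existence of maximal ideals.

Several ingredients are borrowed. The algebras of fragments in Section \ref{sec:trace}, the matrix to which we apply Cauchy--Schwarz, and the plan of showing that idempotents of trace zero vanish are Schrijver's \cite{S15}. The application of this plan to symmetrizers is from \cite{RS17}. Bounding rank by trace and norm is a standard device, cf.\ \cite{A09}. Finding a model by the Nullstellensatz is Szegedy's idea \cite{Sz7}, and we use the Nullstellensatz in the countable form that goes back to Amitsur \cite{Am}. The algebra in Section \ref{sec:exist} is a concrete version of Deligne's method of adjoining a generic basis \cite{D90,D02}, and the functional we put on it is modeled on Wick's formula. Our handling of signs is the usual sign rule for odd vector spaces, as in \cite{P71,W26}. As far as we know, Proposition \ref{prop:trace} and the sum-of-squares argument have not been used for this problem before.

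\medskip
\noindent{\bf Organization} Section \ref{sec:def} defines skew-partition functions, states the theorem and settles all questions of signs. Section \ref{sec:framework} contains the two arguments above. The theorem is deduced in Section \ref{sec:proof}, and Section \ref{sec:remarks} closes with a remark and a question.

\section{Definitions and main result}\label{sec:def}
A graph or fragment is \emph{Eulerian} if all its unlabeled vertices have even degree. An Eulerian fragment has an even number of labels. We write $\sqcup$ for disjoint union, and we call $f$ \emph{multiplicative} if $f(\emptyset)=1$ and $f(G\sqcup H)=f(G)f(H)$ for all $G,H\in\G$.

\subsection{Definitions and main result}
Let $\ell\ge1$ and let $V=V_{2\ell}:=\C^{2\ell}$, with standard basis $e_1,\ldots,e_{2\ell}$. For $i\in[\ell]$ put $\bar e_i:=-e_{i+\ell}$ and $\bar e_{i+\ell}:=e_i$. An element $h=(h^n)$ of $\bigwedge V^*=\bigoplus_n\bigwedge^nV^*$ is viewed as a sequence of skew-symmetric multilinear forms on $V$.

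Let $G$ be an Eulerian graph. A \emph{local ordering} $\kappa$ of $G$ consists of an Eulerian orientation and, at each vertex $v$, an enumeration $a_{v,1},\ldots,a_{v,\deg(v)}$ of the half-edges at $v$. The odd-numbered half-edges must be heads of arcs and the even-numbered ones tails. The rule that a walk entering $v$ through $a_{v,2j-1}$ leaves through $a_{v,2j}$ splits the edges into circuits. Let $c(\kappa)$ be their number, where each circle counts as one edge and one circuit. For $h\in\bigwedge V^*$ set
\begin{equation}\label{eq:def}
s_h(G,\kappa):=(-1)^{c(\kappa)}\sum_{\phi:E(G)\to[2\ell]}\ \prod_{v\in V(G)}h\Big(\bigotimes_{j=1}^{\deg(v)/2}e_{\phi(a_{v,2j-1})}\otimes\bar e_{\phi(a_{v,2j})}\Big),
\end{equation}
where a half-edge has the color of its edge.

\begin{proposition}[\cite{RS17}]\label{prop:indep}
The number $s_h(G,\kappa)$ does not depend on $\kappa$.
\end{proposition}

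A proof is given in Section \ref{sec:signs}.

\begin{df}
The \emph{skew-partition function} $s_h:\G\to\C$ is given by $s_h(G):=s_h(G,\kappa)$ if $G$ is Eulerian, and by $s_h(G):=0$ otherwise. In particular $s_h(\bigcirc)=-2\ell$.
\end{df}

Let $G$ be a graph without circles and let $U$ be a set of $\ell+1$ of its edges. Number the half-edges in $U$ so that the $i$-th edge joins $i$ to $\ell+1+i$. For $\pi\in S_{2\ell+2}$, the graph $G_{U,\pi}$ is obtained by instead joining $\pi(i)$ to $\pi(\ell+1+i)$ for each $i\in[\ell+1]$.

\begin{theorem}[Regts and Sevenster \cite{RS17}]\label{thm:main}
For $f:\G\to\C$ the following three conditions are equivalent.
\begin{itemize}
\item[(i)] $f=s_h$ for some $\ell\ge1$ and some $h\in\bigwedge V_{2\ell}^*$.
\item[(ii)] $f$ is multiplicative and vanishes on non-Eulerian graphs, $f(\bigcirc)=-2\ell$ for some integer $\ell\ge1$, and
\begin{equation}\label{eq:relation}
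\sum_{\pi\in S_{2\ell+2}}f(G_{U,\pi})=0
\end{equation}
for every Eulerian graph $G$ without circles and every set $U$ of $\ell+1$ edges of $G$.
\item[(iii)] $f(\emptyset)=1$, $f(\bigcirc)<0$, and $\rk(M_{f,2k})\le f(\bigcirc)^{2k}$ for all $k\in\N$.
\end{itemize}
The number $\ell$ is the same in (i) and (ii).
\end{theorem}

\begin{rem}
The wording in \cite{RS17} also admits $\ell=0$ in (i) and (ii), which corresponds to $f(\bigcirc)=0$ and $0^0=1$ in (iii). This case is trivial. Each of the three conditions then says that $f$ is multiplicative and vanishes on all graphs with an edge or a circle.
\end{rem}

\subsection{Proof of Proposition \ref{prop:indep}}\label{sec:signs}
We describe $s_h$ in a way that involves no choices and that extends to fragments.

Let $A$ be a set of even size $k$. Consider the lists $((a_1,v_1),\ldots,(a_k,v_k))$ in which $a_1,\ldots,a_k$ enumerate $A$ and $v_1,\ldots,v_k\in V$. Let $W_A$ be the space of functions on these lists that are linear in each $v_j$ and change sign when two entries of the list are interchanged. Fixing one enumeration identifies $W_A$ with $(V^*)^{\otimes k}$. So $\dim W_A=(2\ell)^k$ and $W_\emptyset=\C$.

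The elements of $W_A$ can be relabeled along bijections. A form $g\in\bigwedge^kV^*$ gives an element $g_A\in W_A$ by ignoring the labels, and these are exactly the elements fixed by all permutations of $A$.

For $t\in W_A$ and $t'\in W_{A'}$ with $A\cap A'=\emptyset$, and for distinct $a,b\in A$, define the \emph{product} $t\cdot t'\in W_{A\cup A'}$ and the \emph{contraction} $\partial_{ab}t\in W_{A\setminus\{a,b\}}$ by
\[
(t\cdot t')(X,X'):=t(X)\,t'(X'),\qquad (\partial_{ab}t)(Y):=\sum_{i=1}^{2\ell}t\big(Y,(a,\bar e_i),(b,e_i)\big).
\]
Here $X$, $X'$ and $Y$ are lists on $A$, $A'$ and $A\setminus\{a,b\}$. Moving a block of even length within a list costs no sign. Hence the product is associative and commutative, and contractions commute with each other and with multiplication by tensors on other labels. Moreover $\partial_{ab}=\partial_{ba}$, because $\sum_i\bar e_i\otimes e_i=-\sum_ie_i\otimes\bar e_i$.

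Let $\omega$ be the nondegenerate skew-symmetric form with $\omega(e_i,\bar e_j)=\delta_{i,j}$, and write $\omega_{ab}$ for $\omega_{\{a,b\}}$. Since $\sum_i\omega(\bar e_i,e_i)=-2\ell$ and $\sum_i\omega(e_i,v)\bar e_i=v$, we have
\begin{equation}\label{eq:zigzag}
\partial_{ab}\,\omega_{ab}=-2\ell\qquad\text{and}\qquad\partial_{ab}(t\cdot\omega_{bc})=t^{a\to c}\quad(t\in W_A,\ a\in A,\ b,c\notin A),
\end{equation}
where $t^{a\to c}$ is $t$ with $a$ renamed $c$.

We also write $\partial_{ab}F$ for the fragment obtained from $F$ by gluing $a$ to $b$. The \emph{bare edge} $I_{ab}$ is a single edge with ends labeled $a$ and $b$. The \emph{star} on $A$ has one unlabeled vertex, joined by one edge to each label in $A$. We consider maps $T$ that send Eulerian $A$-fragments to $W_A$, for all $A$, and the following conditions on them:
\begin{itemize}
\item[(T1)] $T$ commutes with relabeling;
\item[(T2)] $T(\emptyset)=1$ and $T(F\sqcup F')=T(F)\cdot T(F')$;
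\item[(T3)] $T(I_{ab})=\omega_{ab}$;
\item[(T4)] $T(\partial_{ab}F)=\partial_{ab}T(F)$.
\end{itemize}

\begin{lemma}\label{lem:Th}
For each $h\in\bigwedge V^*$ there is a unique map $T_h$ that satisfies (T1)--(T4) and sends the star on $A$ to $h^{|A|}_A$ whenever $|A|$ is even. Every map that satisfies (T1)--(T4) is of this form.
\end{lemma}
\begin{proof}
An Eulerian fragment $F$ can be presented as a disjoint union of even stars and bare edges in which some disjoint pairs of labels are glued. This gives uniqueness. For existence, define the value of a presentation by multiplying the tensors of its pieces and contracting the glued pairs.

Suppose that the end $b$ of a bare edge $I_{bc}$ is glued to a label $a$ of another piece. Then we may delete $I_{bc}$ and rename $a$ to $c$. This does not change $F$, and by \eqref{eq:zigzag} it does not change the value. When no such step is possible, the presentation has one star for each unlabeled vertex of $F$ and one bare edge for each component without unlabeled vertices. It is then determined by $F$, up to the names of the glued labels. So all presentations of $F$ have the same value $T_h(F)$, and (T1)--(T4) follow at once.

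If $T$ satisfies (T1)--(T4), then by (T1) its values on stars are fixed by all permutations of the labels. So they come from some $h\in\bigwedge V^*$, and $T=T_h$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
We show that $s_h(G,\kappa)=T_h(G)$. A circle multiplies both sides by $-2\ell$, so assume that $G$ has none. Let $t$ be the product of the tensors of the stars of $G$, with the half-edges as labels. Then $T_h(G)$ is the sum over $\phi:E(G)\to[2\ell]$ of the value of $t$ on a list that runs through the arcs. It gives for each arc $\alpha$ first its tail $\alpha^-$, with the vector $\bar e_{\phi(\alpha)}$, and then its head $\alpha^+$, with the vector $e_{\phi(\alpha)}$.

The order of the arcs is immaterial, so we list them circuit by circuit. A circuit $\alpha_1,\ldots,\alpha_r$ then occupies the block
\[
\alpha_1^-,\ \alpha_1^+,\ \alpha_2^-,\ \alpha_2^+,\ \ldots,\ \alpha_r^-,\ \alpha_r^+.
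\]
Move $\alpha_1^-$ to the end of its block. This costs a factor $-1$ for each circuit. The list now consists of the pairs $(a_{v,2j-1},a_{v,2j})$. Sorting these pairs by $v$ and $j$ costs no sign and gives \eqref{eq:def}.
\end{proof}

For $t,u\in W_A$, let $u'$ be a copy of $u$ on new labels $a'$ ($a\in A$), and put $\la t,u\ra:=\big(\prod_{a\in A}\partial_{aa'}\big)(t\cdot u')$. Up to a global sign this pairs each slot of $t$ with the same slot of $u$ through $\sum_i\bar e_i\otimes e_i$, so it is a nondegenerate bilinear form. It is invariant under relabeling, and $\la t_1\cdot t_2,u_1\cdot u_2\ra=\la t_1,u_1\ra\la t_2,u_2\ra$ when $t_i$ and $u_i$ have the same labels. For Eulerian $F,F'\in\F_A$, the conditions (T1), (T2) and (T4) give
\begin{equation}\label{eq:gram}
s_h(F*F')=\la T_h(F),T_h(F')\ra.
\end{equation}

\section{Framework}\label{sec:framework}
Throughout this section $f$ is a multiplicative graph parameter and $d:=f(\bigcirc)$. We write $\C\F_A$ for the space of formal linear combinations of $A$-fragments, and we extend all maps and operations linearly.

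\subsection{Null combinations and matchings}
Call $\gamma\in\C\F_A$ \emph{null} if $f(\gamma*F)=0$ for all $F\in\F_A$. A null combination stays null under relabeling, gluing, and disjoint union with a fragment. Indeed, closing up the result with a fragment amounts to closing up $\gamma$ with some other fragment. By multiplicativity, $F\sqcup G-f(G)F$ is null for every fragment $F$ and every graph $G$.

We regard a perfect matching on $A$ as a union of bare edges. Let $\sigma_A$ be the sum of all perfect matchings on $A$, and put $\sigma_m:=\sigma_{[m]}$. Consider what gluing $a$ to $b$ does to $\sigma_A$. The matchings that contain $I_{ab}$ produce each matching of $A\setminus\{a,b\}$ once, together with a circle. The others produce each such matching $|A|-2$ times. Hence
\begin{equation}\label{eq:recursion}
f\big((I_{ab}\sqcup F)*\sigma_A\big)=(d+|A|-2)\,f(F*\sigma_{A\setminus\{a,b\}}).
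\end{equation}
By induction, every perfect matching $M$ on $[m]$ satisfies
\begin{equation}\label{eq:matching}
f(M*\sigma_m)=d(d+2)\cdots(d+m-2).
\end{equation}

\begin{lemma}\label{lem:null}
Suppose that $d=-2\ell$ and that $f$ vanishes on non-Eulerian graphs. Then the relations \eqref{eq:relation} hold if and only if $\sigma_{2\ell+2}$ is null.
\end{lemma}
\begin{proof}
Cutting the edges of $U$ turns $G$ into a fragment $F\in\F_{2\ell+2}$, and the sum in \eqref{eq:relation} equals $2^{\ell+1}(\ell+1)!\,f(F*\sigma_{2\ell+2})$. The fragments that arise in this way are exactly the Eulerian ones without circles and bare edges. The remaining fragments impose no further condition. Circles can be factored out, non-Eulerian fragments give $0$, and a bare edge gives the factor $d+2\ell=0$ in \eqref{eq:recursion}.
\end{proof}

\subsection{A trace inequality}\label{sec:trace}
In this subsection we assume, for some real $n>0$, that $\rk(M_{f,2k})\le n^{2k}$ for all $k$.

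Call the labels $1,\ldots,k$ of a fragment in $\F_{2k}$ its \emph{left} labels and $k+1,\ldots,2k$ its \emph{right} labels. The product $xy$ glues the right labels of $x$, in order, to the left labels of $y$. This makes $\C\F_{2k}$ an associative algebra, whose unit $1$ consists of $k$ parallel bare edges. Put $\tau(x):=f(x*1)$. Then $\tau(1)=d^k$ and $\tau(xy)=\tau(yx)=f(x*\tilde y)$, where $\tilde y$ is $y$ with left and right exchanged. So $x$ is null if and only if $\tau(xy)=0$ for all $y$. The null combinations form a two-sided ideal, and the quotient algebra $\A_k$ has dimension $\rk(M_{f,2k})\le n^{2k}$.

Let $c(\pi)$ denote the number of cycles of a permutation $\pi$. We will use the familiar identity
\begin{equation}\label{eq:cycles}
\sum_{\pi\in S_m}z^{c(\pi)}=z(z+1)\cdots(z+m-1).
\end{equation}

\begin{proposition}\label{prop:trace}
If $x\in\A_k$ and the sequence $\tau(x),\tau(x^2),\tau(x^3),\ldots$ is bounded, then $|\tau(x)|\le n^k$.
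\end{proposition}
\begin{proof}
Choose a positive integer $K$ with $|\tau(x^j)|^2\le K$ for all $j\ge1$. For $m\ge1$, divide the left labels and the right labels of $\F_{2km}$ each into $m$ blocks of size $k$. Let $x^{\otimes m}\in\A_{km}$ consist of $m$ copies of $x$, with the $i$-th copy on the $i$-th left and right blocks. For $\pi\in S_m$, let $P_\pi$ join the $i$-th left block to the $\pi(i)$-th right block by $k$ parallel bare edges, for each $i$. Define an $S_m\times S_m$ matrix $N$ by
\[
N(\pi,\rho):=\tau\big(x^{\otimes m}P_\pi P_\rho^{-1}\big)=\prod_{C\text{ a cycle of }\rho^{-1}\pi}\tau(x^{|C|}).
\]
The second equality holds because closing up joins the copies of $x$ into one ring for each cycle, and $f$ is multiplicative.

The first expression shows that $\rk(N)\le\dim\A_{km}\le n^{2km}$. The second shows that $\tr(N)=m!\,\tau(x)^m$. Together with \eqref{eq:cycles} it also bounds the Frobenius norm:
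\[
\|N\|^2\le m!\sum_{\pi\in S_m}K^{c(\pi)}=m!^2\binom{m+K-1}{K-1}\le m!^2(m+1)^K.
\]
Let $\Pi$ be the orthogonal projection onto the column space of $N$. By Cauchy--Schwarz,
\[
|\tr(N)|^2=|\tr(\Pi N)|^2\le\|\Pi\|^2\|N\|^2=\rk(N)\,\|N\|^2.
\]
Hence $|\tau(x)|^{2m}\le n^{2km}(m+1)^K$. Take $2m$-th roots and let $m\to\infty$.
\end{proof}

If $|d|=n$, then $x=1$ attains this bound. The next lemma comes from perturbing $1$.

\begin{lemma}\label{lem:idem}
Suppose that $|d|=n$. Then $\tau(e)/d^k$ is a positive real number for every nonzero idempotent $e\in\A_k$.
\end{lemma}
\begin{proof}
Put $\lambda:=\tau(e)/d^k$. For $|z|\le1$, the element $x=1-e+ze$ has bounded powers $x^j=1-e+z^je$. So Proposition \ref{prop:trace} gives $|1-\lambda+z\lambda|\le1$. Maximizing over $z$ yields $|1-\lambda|+|\lambda|\le1$, that is, $\lambda\in[0,1]$.

Suppose that $\lambda=0$. As $e\ne0$, there is a $y$ with $\tau(eye)=\tau(ey)\ne0$. Now take $x=1-e+z\,eye$, so that $x^j=1-e+z^j(eye)^j$. Since $\A_k$ is finite-dimensional, these powers are bounded when $|z|$ is small. Thus $|d^k+z\tau(eye)|\le|d^k|$ for all small complex $z$, which is impossible.
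\end{proof}

\subsection{Tensors from a commutative algebra}\label{sec:exist}
We now drop the rank assumption and suppose only that $d=-2\ell$ for an integer $\ell\ge1$.

For a linear combination $\gamma$ of perfect matchings, the tensor $T_h(\gamma)$ does not depend on $h$. We denote it by $\omega(\gamma)$. Gluing two matchings together produces only circles, and on these $f$ agrees with $s_h$. So \eqref{eq:gram} gives
\begin{equation}\label{eq:gram2}
\la\omega(\gamma),\omega(\gamma')\ra=f(\gamma*\gamma').
\end{equation}
By \eqref{eq:matching},
\begin{equation}\label{eq:nonzero}
f(\sigma_{2\ell}*\sigma_{2\ell})=(2\ell-1)!!\,(-2\ell)(-2\ell+2)\cdots(-2)\ne0.
\end{equation}
In particular $\omega(\sigma_{2\ell})\neq0$.

\begin{proposition}\label{prop:exist}
There are linear maps $T:\C\F_A\to W_A$, for all $A$ of even size, that satisfy (T1), (T2) and (T3) and vanish on null combinations.
\end{proposition}
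\begin{proof}
Make $\bigoplus_{k\in\N}\C\F_{2k}\otimes W_{[2k]}$ into an algebra by setting
\[
(F\otimes w)(F'\otimes w'):=(F\sqcup F')\otimes(w\cdot w'),
\]
where the labels of $F'$ and $w'$ are shifted so as to follow those of $F$ and $w$. Consider the elements $\gamma\otimes w$ with $\gamma$ null, and the elements $\pi F\otimes\pi w-F\otimes w$ with $\pi$ a permutation of the labels. Together they span a two-sided ideal. Let $R$ be the quotient, and write $[\gamma,w]$ for the class of $\gamma\otimes w$. This class is unchanged by relabeling $\gamma$ and $w$ simultaneously, so it makes sense for any label set of even size. For the same reason $R$ is commutative. It has countable dimension and unit $[\emptyset,1]$.

We claim that
\[
p:=[\sigma_{2\ell},\omega(\sigma_{2\ell})]
\]
is not nilpotent. Define a linear functional on $R$ by
\[
\Phi([\gamma,w]):=\sum_Mf(\gamma*M)\,\la\omega(M),w\ra,
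\]
where $M$ runs over the perfect matchings on the labels of $\gamma$. This is well defined, since the sum vanishes for null $\gamma$ and is invariant under relabeling. For $r\ge1$ we have $p^r=[\gamma,\omega(\gamma)]$, where $\gamma$ is the disjoint union of $r$ copies of $\sigma_{2\ell}$. By \eqref{eq:gram2},
\[
\Phi(p^r)=\sum_Mf(\gamma*M)^2.
\]
The numbers $f(\gamma*M)$ are integers. They are not all zero, because $\gamma$ is itself a sum of matchings and $f(\gamma*\gamma)=f(\sigma_{2\ell}*\sigma_{2\ell})^r\ne0$ by \eqref{eq:nonzero}. So $\Phi(p^r)>0$, which proves the claim.

Thus $R[p^{-1}]$ is nonzero, and it has a quotient that is a field of countable dimension over $\C$. This field is $\C$. Indeed, an element $z$ outside $\C$ would be transcendental, and the uncountably many elements $(z-\lambda)^{-1}$, $\lambda\in\C$, would be linearly independent. We obtain an algebra homomorphism $\chi:R\to\C$ with $\chi(p)\ne0$. Define $T(\gamma)\in W_A$ by
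\[
\la T(\gamma),w\ra=\chi([\gamma,w])\qquad\text{for all }w\in W_A.
\]
Then $T$ vanishes on null combinations and satisfies (T1). It satisfies (T2) because $\chi$ is a homomorphism and the products $w\cdot w'$ span $W_{A\cup A'}$. Moreover $T(\sigma_{2\ell})\ne0$, since $\chi(p)\ne0$.

It remains to arrange (T3). By (T1), $T(I_{ab})=\beta_{\{a,b\}}$ for some $\beta\in\bigwedge^2V^*$. Again by (T1), $T(\sigma_{2\ell})$ is a skew-symmetric form of degree $2\ell=\dim V$. Being nonzero, it is nonzero on every basis of $V$. By (T2) it vanishes whenever one of its arguments lies in the radical of $\beta$. Hence $\beta$ is nondegenerate, and there is an invertible $g:V\to V$ with $\beta(gu,gv)=\omega(u,v)$ for all $u,v$. Substitute $gv$ for each vector argument $v$ in all the tensors $T(\gamma)$. This preserves (T1), (T2) and the vanishing on null combinations, and it gives (T3).
\end{proof}

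\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We prove (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). The number $\ell$ is the same throughout, as it equals $-f(\bigcirc)/2$.

\subsection{The implication (i) $\Rightarrow$ (iii)}
We have $s_h(\emptyset)=1$ and $s_h(\bigcirc)=-2\ell<0$. The rows and columns of $M_{s_h,2k}$ that belong to non-Eulerian fragments are zero. By \eqref{eq:gram}, the rest of the matrix has rank at most $\dim W_{[2k]}=(2\ell)^{2k}$.

\subsection{The implication (iii) $\Rightarrow$ (ii)}
The matrix $M_{f,0}$ has rank at most one and $f(\emptyset)=1$, so $f$ is multiplicative. Put $d:=f(\bigcirc)$ and $n:=-d>0$. Then Lemma \ref{lem:idem} applies.

Suppose that $G$ has a vertex of odd degree $k$ and that $f(G)\ne0$. Write $G=S*F$, where $S$ is the star on $[k]$ and $F\in\F_k$. Let $x\in\A_k$ be the disjoint union of $S$, on the left labels, and $F$, on the right labels. Then $x^2=f(G)x$ and $\tau(x)=f(G)$. So $e=x/f(G)$ is an idempotent with $\tau(e)/d^k=1/d^k<0$, contrary to Lemma \ref{lem:idem}. Hence $f$ vanishes on non-Eulerian graphs.

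Next consider the idempotent $q_m:=\frac1{m!}\sum_{\pi\in S_m}P_\pi\in\A_m$, where $P_\pi$ joins $i$ to $m+\pi(i)$ for each $i\in[m]$. By \eqref{eq:cycles},
\[
\frac{\tau(q_m)}{d^m}=\frac1{m!}\prod_{i=0}^{m-1}\Big(1-\frac in\Big).
\]
If $n$ were not an integer, this would be negative for $m=\lceil n\rceil+1$. So $n$ is an integer. For $m>n$ the product vanishes, and then $q_m=0$ in $\A_m$ by Lemma \ref{lem:idem}.

Let $m$ be the even number among $n+1$ and $n+2$. Gluing the right labels of $q_m$ to each other in pairs gives a positive multiple of $\sigma_m$. So $\sigma_m$ is null. Now \eqref{eq:matching} gives $d(d+2)\cdots(d+m-2)=0$, which shows that $d$ is even. Thus $d=-2\ell$ with $\ell\ge1$, and $m=2\ell+2$. Lemma \ref{lem:null} yields the relations \eqref{eq:relation}.

\subsection{The implication (ii) $\Rightarrow$ (i)}
Take $T$ as in Proposition \ref{prop:exist}. We show that it also satisfies (T4).

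Let $F$ be an Eulerian fragment with distinct labels $a$ and $b$. Choose a set $L$ of $2\ell$ new labels and two further new labels $a'$ and $b'$. Put $\sigma:=\sigma_{L\cup\{a',b'\}}$ and $D:=\partial_{aa'}\partial_{bb'}$. By Lemma \ref{lem:null}, $\sigma$ is null, and hence so is $D(F\sqcup\sigma)$. Therefore $T(D(F\sqcup\sigma))=0$ and $\omega(\sigma)=T(\sigma)=0$. It follows that
\begin{equation}\label{eq:sum}
\sum_M\Big(T\big(D(F\sqcup M)\big)-D\big(T(F)\cdot\omega(M)\big)\Big)=0,
\end{equation}
where $M$ runs over the perfect matchings on $L\cup\{a',b'\}$. The terms are of two kinds.

If $M=I_{a'c}\sqcup I_{b'c'}\sqcup M'$ with $c,c'\in L$, then $D(F\sqcup M)$ is $F\sqcup M'$ with $a,b$ renamed $c,c'$. By \eqref{eq:zigzag}, $D(T(F)\cdot\omega(M))$ is $T(F)\cdot\omega(M')$ with the same renaming. So this term is zero by (T1)--(T3).

If $M=I_{a'b'}\sqcup M'$, then $D(F\sqcup M)=\partial_{ab}F\sqcup M'$. By \eqref{eq:zigzag}, $D(T(F)\cdot\omega(M))=(\partial_{ab}T(F))\cdot\omega(M')$.

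Hence \eqref{eq:sum} reduces to
\[
\big(T(\partial_{ab}F)-\partial_{ab}T(F)\big)\cdot\omega(\sigma_L)=0.
\]
The two factors have disjoint label sets and $\omega(\sigma_L)\ne0$, so (T4) follows.

By Lemma \ref{lem:Th}, $T$ agrees with some $T_h$ on Eulerian fragments. For an Eulerian graph $G$, the combination $G-f(G)\,\emptyset$ is null, so
\[
f(G)=T(G)=T_h(G)=s_h(G).
\]
On all other graphs both $f$ and $s_h$ vanish. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Concluding remarks and questions}\label{sec:remarks}
\noindent{\bf Nilpotent elements.}
Proposition \ref{prop:trace} holds under any exponential bound on the ranks. It applies to every scalar multiple of a nilpotent element, so nilpotent elements have trace zero. This recovers Proposition 4 of \cite{S15}, which is also the starting point of the semisimplicity argument in \cite{W26}.

\medskip
\noindent{\bf Mixed partition functions.}
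Our argument does not prove Whistler's more general theorem. Lemma \ref{lem:idem} needs the base of the rank bound to equal $|f(\bigcirc)|$, and this fails when both even and odd colors are required. Can Propositions \ref{prop:trace} and \ref{prop:exist} be extended to give an equally elementary proof in that setting?

\end{document}
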